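\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\mh}{\mathcal H}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bG}{\bar G}
\newcommand{\bH}{\bar H}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}

\title{The largest subsets of a finite simple group\\ without a generating pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
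\maketitle

\begin{abstract}
We establish an Erd\H os--Ko--Rado theorem for the generation of finite simple groups.
Call a subset of a non-abelian finite simple group $G$ a \emph{coclique} if no two of its elements generate $G$.
Every proper subgroup is a coclique.
We prove that if $G$ is sufficiently large, then the largest cocliques are exactly the proper subgroups of minimal index, unless $G$ has Lie rank one or is $\PSp_4(q)$.
In those five families, larger cocliques exist.
For example, if $n$ is large, then any set of more than $(n-1)!/2$ even permutations contains two that generate $A_n$.

The proof rests on a stability theorem, which also extends the Dixon--Kantor--Lubotzky--Liebeck--Shalev theorem to sparse sets.
Outside the five families, almost all pairs from a subset of $G$ generate $G$, as soon as that subset is much larger than every proper subgroup.
\end{abstract}

\paragraph{Keywords:} Erd\H os--Ko--Rado theorem, Finite simple groups, Generating graph, Random generation, Maximal subgroups.

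\paragraph{MSC:} 05D05, 05C25, 20D06, 20E28, 20P05.

\section{Introduction}

How large can a subset of a finite simple group be if it contains no generating pair?
Our main result, Theorem~\ref{Thm:Main}, answers this for all large simple groups outside five families of small rank.
The Introduction has four parts.
We phrase the question as an intersection problem, review earlier work and state the main theorem, state the stability theorem behind it, and outline the proof.

\subsection{Generation as an intersection problem}

The theorem of Erd\H os, Ko and Rado \cite{EKR} says that for $n\geq 2k$, no family of pairwise intersecting $k$-subsets of an $n$-set is larger than a \emph{star}, the family of all $k$-subsets through one point.

Generation fits the same pattern.
Throughout, $G$ is a non-abelian finite simple group.
Identify each element of $G$ with the set of maximal subgroups containing it.
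Two elements then intersect exactly when they fail to generate $G$, and the stars are the maximal subgroups.
The intersecting families are the cocliques of the \emph{generating graph}, in which $x,y\in G$ are adjacent if $\gen{x,y}=G$.
We keep the identity as an isolated vertex.

\begin{df}
A set $F\subseteq G$ is a \emph{coclique} if $\gen{x,y}\neq G$ for all $x,y\in F$.
We write $m$ for the least index of a proper subgroup of $G$, and $b=|G|/m$ for the largest order of a proper subgroup.
\end{df}

The problem is to decide whether a coclique can have more than $b$ elements, and to describe the largest cocliques.

\subsection{Cocliques in the generating graph}

Dixon \cite{Dixon}, Kantor and Lubotzky \cite{KaLu}, and Liebeck and Shalev \cite{LS95} proved that two random elements generate $G$ with probability tending to $1$ as $|G|\to\infty$.
The rate of convergence is known.

\begin{res}[\cite{LS96}]\label{Res:LS}
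The proportion of pairs in $G\times G$ that do not generate $G$ is $O(1/m)$.
\end{res}

Liebeck and Shalev deduced that the generating graph has cliques of size proportional to $m$.
For a coclique $F$, Result~\ref{Res:LS} gives $|F|=O(b\sqrt m)$, and we know of no better general bound in the literature.
Structural results are available for two families.

\begin{res}\label{Res:Known}
\begin{enumerate}
\item \textnormal{\cite{Saunders}} If $p$ is an odd prime, then a maximal coclique in $\PSL_2(p)$ is a maximal subgroup, or consists of the identity and all involutions, or has $O(p)$ elements.
\item \textnormal{\cite{KRD}} For $n\geq7$, every intransitive maximal subgroup of $A_n$ is a maximal coclique.
\end{enumerate}
\end{res}

Here ``maximal'' refers to inclusion, so part (2) does not bound the size of other cocliques.
We call $G$ \emph{excluded} if it is one of
\[
\PSL_2(q),\qquad \PSU_3(q),\qquad {}^2B_2(q),\qquad {}^2G_2(q),\qquad \PSp_4(q).
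\]

\begin{thm}\label{Thm:Main}
Let $G$ be a sufficiently large finite simple group.
\begin{enumerate}
\item If $G$ is not excluded, then every coclique $F$ satisfies $|F|\leq |G|/m$, with equality if and only if $F$ is a subgroup of index $m$.
\item If $G$ is excluded, then it has a coclique with more than $|G|/m$ elements.
\end{enumerate}
\end{thm}

\subsection{Random generation inside a sparse set}

We deduce part (1) from the following theorem, which applies to arbitrary subsets.

\begin{thm}\label{Thm:Stability}
Let $\eps>0$, and let $G$ be a finite simple group that is not excluded and is sufficiently large in terms of $\eps$.
If $F\subseteq G$ and $|F|\geq\eps b$, then
\[
\frac{|\{(x,y)\in F\times F:\gen{x,y}\neq G\}|}{|F|^2}\leq \max_M\frac{|F\cap M|}{|F|}+\eps,
\]
where $M$ ranges over the maximal subgroups of $G$.
\end{thm}

Thus a coclique of size at least $\eps b$ has all but $\eps|F|$ of its elements in one maximal subgroup.
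Also, two random elements of \emph{any} set of size at least $b/\eps$ generate $G$ with probability at least $1-2\eps$.
Subgroups of index $m$ show that the scale $b$ cannot be lowered in this statement.

\subsection{Overview of the proof and the paper}

We locate a popular star through the sum of the squares of the numbers $|F\cap M|$.
We then count how many members of that star are ruled out by an element outside it.
Adriaensen \cite{Adr} uses these two steps for intersecting families of polynomials and codewords, where the estimates come from eigenvalues.
In our setting the stars have many different sizes, and some elements lie in a great many of them.
We handle this by ordering the elements by their numbers of fixed points.

Section~\ref{Sec:Prel} collects the results we quote, several of which depend on the classification of finite simple groups.
Section~\ref{Sec:Count} gives a criterion for Theorem~\ref{Thm:Stability}.
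Sections~\ref{Sec:Large} and~\ref{Sec:Bounded} verify the criterion and derive the exact bound, for unbounded and bounded rank respectively.
Section~\ref{Sec:Excluded} treats the excluded groups and completes the proofs.
Section~\ref{Sec:Conclusion} lists open problems.

\section{Preliminaries}\label{Sec:Prel}

It suffices to prove our theorems along sequences of groups with $|G|\to\infty$.
After passing to a subsequence, we are in one of two cases.
\begin{itemize}
\item[(I)] $G$ is $A_n$, or a classical group of dimension $n$ over $\FF_q$, with $n\to\infty$ and $q$ arbitrary.
\item[(II)] $G$ has a fixed Lie type, and the field size tends to infinity.
\end{itemize}
The symbols $O$, $o$ and $\asymp$ refer to such a sequence, and statements are meant for its sufficiently large terms.
In case (II), constants may depend on the type.
A subset $F\subseteq G$, chosen for each term, is \emph{large} if $|F|\geq\eps b$ for some fixed $\eps>0$.
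Groups act on the right.

\subsection{Maximal subgroups}

\begin{res}[{\cite[Theorem 1.1]{LMS}}]
For fixed $s>1$, the sum of $|G:K|^{-s}$ over all maximal subgroups $K$ of $G$ is $o(1)$.
\end{res}

Hence, for fixed $1<s<2$ and any $T\geq1$,
\begin{equation}\label{Eq:Zeta}
\sum_{K\text{ maximal},\ |G:K|>T}|K|^2=o\big(|G|^2T^{s-2}\big).
\end{equation}

\begin{res}[{\cite[Theorem 5.2A]{DM}, \cite{KL,Liebeck}, \cite[Table 4]{GMPS}}]\label{Res:Large}
Fix $C$, and assume case (I).
\begin{enumerate}
\item The maximal subgroups of index at most $m^C$ form $O(1)$ conjugacy classes.
Each is the stabiliser of a subset of bounded size, of a subspace of bounded dimension or codimension, or of a quadratic form (if $G$ is symplectic and $q$ is even).
\item Let $G$ be classical. Then $q^{n-2}\leq m\leq q^{2n}$.
A subgroup of index $m$ is the stabiliser of a point or hyperplane if $G$ is linear.
Otherwise it is the stabiliser of a singular point, with the following exceptions.
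In $\Sp_n(2)$ it is $O_n^-(2)$.
In $\PSU_n(2)$ with $n$ even, in $\mathrm P\Omega^+_n(q)$ with $q\leq3$, and in $\Omega_n(3)$ with $n$ odd, it is the stabiliser of a non-singular point.
In the last case, the perpendicular space of that point has minus type.
\end{enumerate}
\end{res}

We often use the following consequence of Witt's lemma.
In a classical group of dimension $n$, the pointwise stabiliser of a subspace $U$ of bounded dimension has orbits of length at least $q^{n-O(1)}$ on the vectors outside $U$.

\begin{res}[Jordan, see {\cite[\S3.3]{DM}}]\label{Res:Jordan}
A primitive group of large degree $n$ contains $A_n$ if it contains a $p$-cycle for a prime $p\leq n-3$, or a non-identity element moving at most $10$ points.
\end{res}

\begin{res}[{\cite[Lemma 2.1 and Theorem 2.2]{GuMa}, based on \cite{GPPS}}]\label{Res:PPD}
Let $V$ have large dimension $n$ over a field $\FF$ of order $p^f$, and let $n-4\leq e<n$.
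Let $\Phi$ be the largest divisor of $p^{fe}-1$ that is coprime to $p^i-1$ for all $1\leq i<fe$.
Suppose that $H\leq\mathrm{GL}(V)$ is irreducible and has an element of order $\Phi$.
Then either $H$ has a normal subgroup $\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega(V)$, or $H$ normalises a field $\KK\subseteq\mathrm{End}(V)$ whose degree over $\FF$ is a prime dividing $\gcd(n,e)$.
\end{res}

The subfield case of \cite{GuMa} is absent because $\Phi$ is defined over the prime field.
Every prime divisor of $\Phi$ exceeds $e$.

\subsection{Groups of fixed Lie type}\label{Sec:Prel Lie}

Assume case (II), with $G$ not excluded.
Write $G=(\bG^\sigma)'$, where $\bG$ is an adjoint simple algebraic group of dimension $D$ and rank $r$, and $\sigma$ is a Steinberg endomorphism.
We normalise $q$ so that $|G|\asymp q^D$; the large Ree groups are thus written ${}^2F_4(q^2)$.
Define $c$ by $m\asymp q^c$, so that $b\asymp q^{D-c}$.

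A closed $\sigma$-stable subgroup $\bar K$ with $O(1)$ components satisfies $|G\cap\bar K|\asymp q^{\dim\bar K}$.
For other subsets we use the next result.
All constructible sets to which we apply it belong to finitely many families defined over $\mathbb Z$, and so have bounded complexity.

\begin{res}[{\cite[Theorem 4.2]{LP}}]\label{Res:LP}
If $Z\subseteq\bG$ is constructible of bounded complexity, then $|G\cap Z|=O(q^{\dim Z})$.
\end{res}

\begin{res}[{\cite{FG03}, \cite[Theorem 3.6]{GaMc}}]\label{Res:Generic}
All but $o(|G|)$ elements $h\in G$ are regular semisimple and have the following property.
Every maximal subgroup containing $h$ is of the form $G\cap\bar K$, where $\bar K$ is a proper closed subgroup containing the maximal torus $C_{\bG}(h)^\circ$.
\end{res}

The following list is obtained by comparing orders in the known lists of maximal subgroups.
For classical groups these are in \cite{BHR,KL,Liebeck}.
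For $G_2$, ${}^3D_4$ and ${}^2F_4$ they are due to Cooperstein, Kleidman and Malle, see \cite[Chapter 4]{Wilson}.
For the other exceptional groups, \cite[Theorem 5]{AB} suffices.
We regard $\PSL_4(q)$ and $\PSU_4(q)$ as $\mathrm P\Omega_6^\pm(q)$.

\begin{res}\label{Res:List}
For sufficiently small fixed $\delta>0$, the maximal subgroups of index at most $m^{2+\delta}$ form $O(1)$ classes.
Up to automorphisms of $G$, each of them is
\begin{enumerate}
\item a parabolic subgroup,
\item a subgroup $G\cap\bG^\tau$, where $\tau$ is a Steinberg endomorphism with $\tau^k=\sigma$ and $k\in\{2,3\}$, or
\item a subgroup $G\cap\bH$, where $\bH$ is the normaliser of a $\sigma$-stable subgroup listed in Table~\ref{Tab:List}.
\end{enumerate}
\end{res}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lllll}
\hline
$G$ & $c$ & Column S & Column R & Remaining subgroups\\ \hline
$\PSL_n$, $n\neq4$ & $n-1$ &&&\\
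$\PSU_n$, $n\geq5$ & $2n-3$ & $A_1A_{n-3}T_1$ $(4n-8)$ & $C_3$ if $n=6$ $(14)$ & $A_{n-2}T_1$ $(2n-2)$\\
 && $B_2$ if $n=5$ $(14)$ &&\\
 && $A_2A_2T_1$ if $n=6$ $(18)$ &&\\
$\PSp_n$, $n\geq6$ & $n-1$ && $C_1C_{n/2-1}$ $(2n-4)$ & $D_{n/2}$ if $q$ even $(n)$\\
 &&& $G_2$ if $n=6$ $(7)$ &\\
$\mathrm P\Omega_n$, $n\geq6$ & $n-2$ & $\mathrm{SO}_2\mathrm{SO}_{n-2}$ $(2n-4)$ & $G_2$ if $n=7$ $(7)$ & $\mathrm{SO}_{n-1}$ $(n-1)$\\
 &&& $A_2T_1$ in $\mathrm P\Omega_6^-$ $(6)$ &\\
$G_2$ & $5$ & $A_1\tilde A_1$ $(8)$ && $A_2$ $(6)$\\
${}^3D_4$ & $9$ & $G_2$ $(14)$, $A_1^4$ $(16)$ && $A_2T_2$ $(18)$\\
${}^2F_4$ & $20$ &&& $B_2B_2$ $(32)$, $A_2\tilde A_2$ $(36)$\\
$F_4$ & $15$ & $A_1C_3$ $(28)$ && $B_4$ $(16)$, $D_4$ $(24)$\\
$E_6$ & $16$ & $F_4$ $(26)$ &&\\
${}^2E_6$ & $21$ & $D_5T_1$ $(32)$, $A_1A_5$ $(40)$, $C_4$ $(42)$ & $F_4$ $(26)$ &\\
$E_7$ & $27$ & $E_6T_1$ $(54)$ &&\\
$E_8$ & $57$ & $A_1E_7$ $(112)$ &&\\ \hline
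\end{tabular}
\caption{The number in brackets is $a=\dim\bG/\bH$. For $\mathrm P\Omega_6^+$ we have $c=3$ instead of $n-2$. Some entries occur only in certain characteristics.}
\label{Tab:List}
\end{table}

In particular, every non-parabolic maximal subgroup has order $o(b)$.

\begin{res}[\cite{KR,Knop}]\label{Res:Spherical}
The subgroups in Column S are spherical, so they have finitely many orbits on the variety of Borel subgroups of $\bG$.
\end{res}

\begin{res}\label{Res:Ranks}
\begin{enumerate}
\item \textnormal{\cite{LPS}} The actions of $\Omega_7(q)$, $q$ odd, and of $\Sp_6(q)$, $q$ even, on the cosets of $G_2(q)$ have $O(q)$ suborbits.
\item \textnormal{\cite{Law93}} The primitive actions of $\PSU_6(q)$ and ${}^2E_6(q)$ with stabilisers of type $C_3$ and $F_4$ have $O(q^2)$ suborbits.
\item \textnormal{\cite{Law99}} The action of $F_4(q)$ on the cosets of $B_4(q)$ has $O(q)$ suborbits.
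For all but $O(1)$ of them, the two-point stabiliser is a subsystem subgroup $B_3(q)$.
\end{enumerate}
\end{res}

\section{Counting pairs in a common subgroup}\label{Sec:Count}

Let $\mh$ be the conjugacy class of a maximal subgroup $H$.
Write $\fix(y)$ for the number of members of $\mh$ containing $y$.
This is the permutation character of $G$ on $\mh$.
Let $\rho_k$ be the number of orbits of $G$ on $\mh^k$.
For a conjugation-invariant set $Y\subseteq G$, define its \emph{weight} by
\begin{equation}\label{Eq:Weight}
w(Y)=\sum_{y\in H\cap Y}\fix(y)=|H|\sum_K\frac{|H\cap K\cap Y|}{|H\cap K|},
\end{equation}
where $K$ runs over representatives of the $H$-orbits on $\mh$.
Since $\sum_{y\in H}\fix(y)^2=\rho_3|H|$, we have
\begin{equation}\label{Eq:Tail}
w(G)=\rho_2|H|,\qquad w(\{y:\fix(y)>\nu\})\leq\rho_3|H|/\nu .
\end{equation}

\begin{lm}\label{Lm:Order}
If $F\subseteq Y$, then $\sum_{K\in\mh}|F\cap K|^2\leq2|F|\,w(Y)$.
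\end{lm}

\begin{proof}
The sum counts the triples $(x,y,K)$ with $x,y\in F\cap K$.
At least half of them have $\fix(x)\leq\fix(y)$.
Given $x$, there are $\fix(x)$ choices for $K$.
Each such $K$ contains at most $w(Y)/\fix(x)$ elements $y\in Y$ with $\fix(y)\geq\fix(x)$.
\end{proof}

\begin{df}
A collection of maximal subgroups is \emph{negligible} if, for every large $F$, only $o(|F|^2)$ pairs from $F$ lie in a common member of it.
A class $\mh$ is \emph{tame} if there is a conjugation-invariant set $Y$ with $w(Y)w(G)=o(b^2)$ and
\[
t:=\max_{x,x'\notin Y}\ \sum_{\substack{K,K'\in\mh,\ K\neq K'\\ x\in K,\ x'\in K'}}|K\cap K'|=o(b).
\]
\end{df}

By Lemma~\ref{Lm:Order}, a class is negligible if $w(G\setminus\{1\})=o(b)$, and in particular if $\rho_2|H|=o(b)$.
By \eqref{Eq:Zeta} with $s=1+\delta/4$, the maximal subgroups of index greater than $m^{2+\delta}$ form a negligible collection, for every fixed $\delta\in(0,1]$.

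\begin{prop}\label{Prop:Criterion}
Suppose that the maximal subgroups of $G$ consist of a negligible collection and $O(1)$ tame classes.
Suppose also that any two distinct subgroups from these tame classes meet in $o(b)$ elements.
Then for every large $F$, the proportion of non-generating pairs in $F\times F$ is at most $\max_M|F\cap M|/|F|+o(1)$.
\end{prop}

\begin{proof}
Fix $\eta>0$.
Call a member $K$ of one of the tame classes \emph{light} if $|F\cap K|\leq\eta|F|$, and \emph{heavy} otherwise.

Consider one tame class $\mh$, with its set $Y$.
By Cauchy--Schwarz and Lemma~\ref{Lm:Order}, the number of pairs in $(F\cap Y)\times F$ lying in a member of $\mh$ is at most
\[
\sum_{K\in\mh}|F\cap Y\cap K|\,|F\cap K|\leq2|F|\sqrt{w(Y)w(G)}=o(|F|^2).
\]
Let $\lambda|F|^2$ be the number of pairs $(x,y)\in(F\setminus Y)\times F$ lying in a light member of $\mh$.
Choose such a member $K(x,y)$ for each of them.
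By Cauchy--Schwarz, there are at least $\lambda^2|F|^3$ triples $(x,x',y)$ for which both $(x,y)$ and $(x',y)$ are such pairs.
If $K(x,y)=K(x',y)$, then $x'\in K(x,y)$, so this happens for at most $\eta|F|^3$ triples.
Given $x$ and $x'$, at most $t$ elements $y$ have $K(x,y)\neq K(x',y)$.
Therefore $\lambda^2\leq\eta+t/|F|=\eta+o(1)$.

Distinct heavy subgroups meet in $o(|F|)$ elements.
By inclusion--exclusion, there are fewer than $\lceil2/\eta\rceil$ of them, and $\sum_{K\text{ heavy}}|F\cap K|\leq(1+o(1))|F|$.
So they contain at most $(1+o(1))|F|\max_M|F\cap M|$ pairs from $F$.

Every non-generating pair lies in a maximal subgroup.
The proportion of these pairs is thus at most $\max_M|F\cap M|/|F|+O(\sqrt\eta)+o(1)$, and $\eta$ is arbitrary.
\end{proof}

For a maximal subgroup $M$ and $g\notin M$, put
\[
\deg_M(g)=|\{h\in M:\gen{g,h}=G\}|.
\]
If $F$ is a coclique, then
\begin{equation}\label{Eq:Deg}
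\deg_M(g)\leq|M\setminus F|\qquad\text{for every }g\in F\setminus M.
\end{equation}

\section{Alternating groups and classical groups of large dimension}\label{Sec:Large}

In this section we assume case (I).

\subsection{Stability}

\begin{lm}\label{Lm:Standard}
Fix $C$ and $k$.
Every class of maximal subgroups of index at most $m^C$ has $\rho_k\leq m^{o(1)}$.
Any two distinct maximal subgroups of index at most $m^C$ meet in at most $bm^{-1/3}$ elements.
\end{lm}

\begin{proof}
We use Result~\ref{Res:Large}.
For $A_n$ we have $\rho_k=O(1)$, and two distinct subset stabilisers meet in $O(|G|/n^2)$ elements.

Let $G$ be classical.
In characteristic $2$, two quadratic forms with the given polarisation differ by $(v,\cdot)^2$ for a unique vector $v$.
So a $k$-tuple of the subspaces or forms in question is described by boundedly many vectors or covectors and at most one form.
Witt's lemma gives $\rho_k\leq q^{O(1)}=m^{o(1)}$.

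The stabiliser of a subspace of dimension and codimension at least $2$ has order at most $bq^{-n+O(1)}$.
The stabiliser of a point, hyperplane or form moves every object of these kinds with a different stabiliser in an orbit of length at least $q^{n-O(1)}$.
So every intersection has order at most $bq^{-n+O(1)}\leq bm^{-1/3}$.
\end{proof}

\begin{prop}\label{Prop:Stab I}
Theorem~\ref{Thm:Stability} holds in case (I).
\end{prop}

\begin{proof}
Take a class of index at most $m^3$, and put $Y=\{y:\fix(y)>m^{1/8}\}$.
By \eqref{Eq:Tail} and Lemma~\ref{Lm:Standard}, we have $w(Y)w(G)\leq b^2m^{-1/8+o(1)}$ and $t\leq m^{1/4}\cdot bm^{-1/3}$.
So the class is tame, and Proposition~\ref{Prop:Criterion} applies.
\end{proof}

\subsection{Elements outside a large subgroup}

We show that almost every $g\notin M$ has very large degree, and that no $g\notin M$ has very small degree.

\begin{lm}\label{Lm:Most}
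Fix a positive integer $C$, and let $M$ be a maximal subgroup of index at most $2m$.
Then at most $|G|m^{-C}$ elements $g\notin M$ have $\deg_M(g)<|M|/2$.
\end{lm}

\begin{proof}
Put $T=m^{2C+4}$.
By \eqref{Eq:Zeta} with $s=3/2$, at most $|G|^2m^{-C-2}$ pairs lie in a maximal subgroup of index greater than $T$.
So at most $8|G|m^{-C-1}$ elements $g$ are the first entry of more than $|M|/4$ such pairs.

Now take one of the $O(1)$ classes of index at most $T$, and put $k=4C+8$.
Since $\sum_{g\in G}\fix(g)^k=\rho_k|G|$, at most $|G|m^{-C-1}$ elements have $\fix(g)>m^{1/4}$.

Suppose that $g\notin M$ lies in none of these exceptional sets.
By Lemma~\ref{Lm:Standard}, it fails to generate $G$ with at most $|M|/4+O(m^{1/4})\,bm^{-1/3}<|M|/2$ elements of $M$.
\end{proof}

The next lemma is a quantitative version of one case of Result~\ref{Res:Known} (2).
As in \cite{KRD}, it uses long prime cycles and Jordan's theorems.

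\begin{lm}\label{Lm:All Alt}
If $G=A_n$, $M$ has index $m$, and $g\notin M$, then $\deg_M(g)\geq|G|m^{-O(1)}$.
\end{lm}

\begin{proof}
We may assume that $M$ is the stabiliser of the point $1$.
Choose a prime $p$ with $n/2<p\leq n-5$.

Let $n$ be odd.
Since $g$ is not a transposition, it moves a point $i$ with $1\notin\{i,ig\}$.
Take any $h\in M$ with cycle lengths $1$, $p$, $n-1-p$ such that $i$ and $ig$ lie in different cycles.

Let $n$ be even, and suppose that $g$ moves more than $10$ points.
Then there are $i,j$ such that $1,i,ig,j,jg$ are distinct.
Take any $h\in M$ with cycle lengths $1$, $p$, $2$, $n-3-p$ such that $i$ and $j$ lie in the $p$-cycle, and the last two cycles contain $ig$ and $jg$ respectively.

In both cases $\gen{g,h}$ is transitive and contains a $p$-cycle.
It is primitive because $p>n/2$, so it equals $A_n$ by Result~\ref{Res:Jordan}.

Finally, if $n$ is even and $g$ moves at most $10$ points, take any $(n-1)$-cycle $h\in M$.
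Then $\gen{g,h}$ is $2$-transitive, and Result~\ref{Res:Jordan} applies again.
In each case, the permitted $h$ form a proportion at least $n^{-O(1)}$ of $M$.
\end{proof}

For classical groups we use elements that are irreducible on a subspace of small codimension, as Guralnick and Kantor do in \cite{GK}.

\begin{lm}\label{Lm:All Cl}
If $G$ is classical, $M$ has index $m$, and $g\notin M$, then $\deg_M(g)\geq|G|m^{-O(1)}$.
\end{lm}

\begin{proof}
Lift $M$ and $g$ to the group $\hat G=\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega(V)$, where $V$ is the natural module over $\FF=\FF_q$ or $\FF_{q^2}$.
It suffices to find $|\hat G|q^{-O(n)}$ elements $h\in M$ with $\gen{g,h}=\hat G$.
By Result~\ref{Res:Large} (2) and duality, we may assume that $M$ is the stabiliser of a point $\gen v$, or that $M=O_n^-(2)$.

\medskip\noindent\emph{Step 1: the shape of $h$.}
We take $h=h_A\oplus h_B$ for a decomposition $V=A\oplus B$.
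If $G$ is not linear, then $B=A^\perp$.
Where $v$ is defined, it lies in $A$.
We also specify a subspace $A_1\subseteq A$ that contains every minimal $h_A$-invariant subspace.
\begin{enumerate}
\item[(a)] $G$ is linear; or $v$ is non-singular, and $G$ is unitary or odd-dimensional orthogonal.
Here $A=A_1=\gen v$ and $h_A=1$.
\item[(b)] $v$ is singular, and $G$ is unitary, symplectic with $q$ odd, or odd-dimensional orthogonal.
Here $\dim A\in\{2,3\}$, and $h_A$ is a single unipotent Jordan block with fixed space $A_1=\gen v$.
\item[(c)] $G$ is symplectic and $q\geq4$ is even.
Here $A=A_1=\gen{v,u}$ with $(v,u)\neq0$, and $h_A=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda\neq1$.
\item[(d)] $G$ is even-dimensional orthogonal and $v$ is singular.
Here $\dim A=4$, and $h_A$ is an Eichler transformation with fixed space $A_1=\gen{v,u}$, where $u\in v^\perp$ is non-singular.
\item[(e)] $G$ is even-dimensional orthogonal and $v$ is non-singular.
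Here $A=A_1=\gen{v,u}$ is anisotropic and $h_A=1$.
\item[(f)] $M=O_n^-(2)$.
Here $A$ is a $4$-space of plus type for the quadratic form of $M$, and $h_A\in\Omega_4^+(2)=\SL_2(2)\otimes\SL_2(2)$ is the tensor product of elements of orders $3$ and $2$.
Its unique minimal invariant subspace $A_1$ is a totally singular $2$-space.
\end{enumerate}
We choose the dimension and type of $A$ so that $e=\dim B$ is odd in the unitary case, and $B$ has minus type in the orthogonal cases and in (f).
Let $L\leq M$ be the group $\SL(B)$, $\SU(B)$, $\Sp(B)$ or $\Omega(B)$, as appropriate.
Then $L$ has a cyclic maximal torus that is irreducible on $B$.
We let $h_B$ run over the $L$-class of a generator of this torus.
This class has at least $|\hat G|q^{-O(n)}$ elements.

\medskip\noindent\emph{Step 2: $A_1$ can be chosen so that none of its non-zero $h_A$-invariant subspaces is $g$-invariant.}
In (a) and (b), this holds because $g\notin M$.
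In (f), it holds because $g$ does not fix every totally singular $2$-space.

For the other cases, note that $g$ has fewer than $q$ eigenspaces, and at most one of them has dimension greater than $n/2$.
In (c), choose $u$ outside $v^\perp$, $\gen{v,vg}$ and all eigenspaces.
This is possible since $q\geq4$.

In (d) and (e), it suffices to choose $u$ outside $\gen{v,vg}$ and outside $\gen v+E$ for every eigenspace $E$.
The subspace $\gen{v,vg}$ and the eigenspaces of dimension at most $n/2$ forbid at most $q^{n/2+2}$ vectors.
Suppose that $\dim E>n/2$.
Then $E$ is not totally singular, so it is the fixed space of $\pm g$.
This element has determinant $1$ if $q$ is odd, and lies in $\Omega(V)$ if $q$ is even.
Hence $E$ has even codimension, and $\gen v+E\neq V$.

In (d) we also have $v^\perp\not\subseteq\gen v+E$.
Otherwise, $E^\perp$ would be a $g$-invariant $2$-space containing the distinct singular points $\gen v$ and $\gen{vg}$.
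If it were totally singular, then $v\in E^\perp\subseteq E$, which is false.
So it would be a hyperbolic plane whose singular points are swapped by $g$.
Then $\pm g$ would be a reflection, although its fixed space has even codimension.

In (d), the candidates for $u$ are the non-singular vectors of $v^\perp$.
In (e), they include the vectors of a suitable norm in the affine hyperplane $(v,u)=1$.
We have shown that $\gen v+E$ contains neither ambient space.
Since the quadratic form has rank $n-O(1)$ on $v^\perp$, at least $q^{n-O(1)}$ candidates lie outside $\gen v+E$.
So a suitable $u$ exists.

\medskip\noindent\emph{Step 3: the decomposition can be chosen so that $\gen{g,h}$ is irreducible for every $h_B$.}
Every $h$-invariant subspace lies in $A$ or contains $B$.
In the linear case, choose a complement $B$ to $\gen v$ with $Bg\neq B$; one exists because $g$ is not a scalar.

In the other cases, we arrange that
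\[
A\cap(A_1+A_1g)=A_1 .
\]
To do so, conjugate $(A,h_A)$ by a random element of $M$ that fixes $A_1$ pointwise.
Each of the $q^{O(1)}$ vectors of $A\setminus A_1$ lands in $A_1+A_1g$ with probability at most $q^{-n+O(1)}$, so some choice works.
Now suppose that $U$ is a non-zero proper $\gen{g,h}$-invariant subspace.
Replacing $U$ by $U^\perp$ if necessary, we have $U\subseteq A$.
Then $U\cap A_1$ is non-zero and $h$-invariant.
It is also $g$-invariant, because $(U\cap A_1)g\subseteq U\cap A_1g\subseteq U\cap A_1$.
This contradicts Step 2.

\medskip\noindent\emph{Step 4: the choice of $h_B$.}
Suppose that $H=\gen{g,h}\neq\hat G$.
Some power $z$ of $h$ has the order $\Phi$ of Result~\ref{Res:PPD}.
It is trivial on $A$ and irreducible on $B=[V,z]$.
We examine the two conclusions of that result.

Suppose first that $H$ has a normal classical subgroup.
If $G$ is linear, then $H$ preserves a form up to scalars.
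So $h_B$ is an irreducible similarity of $B$, of order at most $q^{e/2+2}$.
This is impossible, since its order is $(q^e-1)/(q-1)$.
If $G$ is not linear, the only possibility is that we are in (c) or (f), and $H$ fixes a quadratic form polarising to the symplectic form.
In these cases $h$ fixes no non-zero vector, so it fixes only one such form.
In (f) this is the form of $M$, which $g$ does not fix.
In (c) it is $Q_A\perp Q_B$, where $Q_A$ is determined by $h_A$, and $Q_B$ runs over all forms of minus type on $B$ as $h_B$ varies.
The differences of these forms are squares $(x,\cdot)^2$, and the vectors $x$ that occur span $B$.
As $Bg\neq B$, at least one of the forms is not fixed by $g$.
It belongs to a proportion at least $q^{-n}$ of the elements $h_B$, and in (c) we use only these.

Suppose next that $H$ normalises a field $\KK$.
The degree of $\KK$ over $\FF$ divides $\dim A\leq 4$, so $z$ centralises $\KK$.
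Hence $B$ is $\KK$-invariant, and $\KK$ acts on $B$ as a subfield of $\FF[h_B]$.
It follows that $h$ centralises $\KK$, so the eigenspaces of $h$ are $\KK$-spaces.
This rules out (a), (b) and (c), where $\gen v$ is an eigenspace.

In (d), (e) and (f), the field $\KK$ acts on $B$ as the quadratic extension of $\FF$ inside $\FF[h_B]$.
This extension is closed under adjoints, and it preserves $B\cap Bg$.
So it preserves $U=B\cap(B\cap Bg)^\perp$.
The space $U$ does not depend on $h_B$, and $1\leq\dim U\leq4$.
For any $h_B$, take a non-scalar $\kappa$ in the quadratic extension, and a non-zero $x\in U$.
By Witt's lemma, some $\ell\in L$ fixes $x$ and maps $x\kappa$ outside $U$.
Then $\kappa^\ell$ does not preserve $U$, so no field $\KK$ exists for the choice $h_B^\ell$.
The same holds for all conjugates of $h_B^\ell$ under the stabiliser of $U$ in $L$, which has index at most $q^{O(n)}$.

In every case, a proportion at least $q^{-O(n)}$ of the elements $h_B$ gives $\gen{g,h}=\hat G$.
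\end{proof}

\subsection{The exact bound}

\begin{prop}\label{Prop:Exact I}
In case (I), a coclique $F$ with $|F|\geq b$ is a subgroup of index $m$.
\end{prop}

\begin{proof}
Choose an integer $C\geq3$ larger than the exponents implicit in Lemmas~\ref{Lm:All Alt} and~\ref{Lm:All Cl}.
By Proposition~\ref{Prop:Stab I}, some maximal subgroup $M$ has $|F\cap M|\geq(1-o(1))b$.
So $M$ has index at most $2m$, and $|M\setminus F|<|M|/2$.
By \eqref{Eq:Deg} and Lemma~\ref{Lm:Most}, we get $|F\setminus M|\leq|G|m^{-C}$.

If $M$ had index greater than $m$, then $|F|\leq|G|/(m+1)+|G|m^{-3}<b$.
So $|M|=b$, and $|M\setminus F|\leq|F\setminus M|$.
By \eqref{Eq:Deg}, any $g\in F\setminus M$ would have $\deg_M(g)\leq|G|m^{-C}$, contrary to the choice of $C$.
Hence $F=M$.
\end{proof}

\section{Groups of fixed Lie type}\label{Sec:Bounded}

In this section we assume case (II), with $G$ not excluded, and use the notation of Section~\ref{Sec:Prel Lie}.
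We show that each class in Result~\ref{Res:List} is negligible or tame.
Both properties are preserved by automorphisms of $G$.

\subsection{Negligible classes}

\begin{lm}\label{Lm:Easy}
The classes in Result~\ref{Res:List} (2) and in Column R are negligible.
\end{lm}

\begin{proof}
Let $H=G\cap\bG^\tau$ with $\tau^k=\sigma$.
Take $1\neq y\in H$, and put $s=\dim C_{\bG}(y)$.
By the Lang--Steinberg theorem, $y^G\cap H$ consists of $O(1)$ classes of $H$, each of size $\asymp q^{(D-s)/k}$.
So $\fix(y)=|C_G(y)|\,|y^G\cap H|/|H|=O(q^{s-s/k})$.
Moreover, $q^s\asymp|C_G(y)|\leq b$, and $H$ has $O(q^{r/k})$ classes \cite{FG12}.
Hence
\[
w(G\setminus\{1\})=O\big(q^{(D+r)/k}\,b^{1-2/k}\big).
\]
This is $o(b)$, since a Borel subgroup has order $\asymp q^{(D+r)/2}$, which is $o(b)$ in Lie rank at least $2$.

For Column R, it suffices that $\rho_2=o(q^{a-c})$.
Witt's lemma gives $\rho_2=O(q)$ for $\PSp_n(q)$ acting on non-degenerate planes, and for $\PSU_4(q)$ acting on non-singular points.
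In these cases, and for $G_2$, we have $a-c\geq2$.
In the other two cases $a-c=5$.
Result~\ref{Res:Ranks} (1) and (2) finish the proof.
\end{proof}

For other classes, we need a geometric version of Lemma~\ref{Lm:Order}.
Let $H=G\cap\bH$ be as in Table~\ref{Tab:List}.
Let $X$ be the variety of cosets of $\bH$, with base point $\omega_0$, and write $X^y$ for the set of fixed points of $y$.
Define
\[
\bH_j=\{y\in\bH:\ X^y\text{ has local dimension $j$ at }\omega_0\}.
\]
Let $W=\mathrm{Lie}(\bG)/\mathrm{Lie}(\bH)$ be the tangent space at $\omega_0$.
Every $y\in\bH_j$ satisfies $\dim C_W(y)\geq j$.

\begin{lm}\label{Lm:Level}
If $\dim\bH_j+\min\{j,a-j\}<D-c$ whenever $\bH_j\neq\emptyset$, then the class of $H$ is negligible.
\end{lm}

\begin{proof}
For $y\in K=H^\gamma$, define the \emph{level} of $(y,K)$ as the local dimension of $X^y$ at $\omega_0\gamma$.
Call $j$ \emph{good} if $\dim\bH_j+j<D-c$.

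The pairs $(y,\omega)\in\bG\times X$ for which $X^y$ has local dimension $j$ at $\omega$ form a set of dimension $\dim\bH_j+a$.
Its non-empty fibres over $\bG$ have dimension $j$.
So its image in $\bG$ has dimension $\dim\bH_j+a-j$, which is less than $D-c$ if $j$ is not good.
By Result~\ref{Res:LP}, we may delete $o(b)$ elements from a large set $F$, and assume that all levels of its elements are good.

Now count the triples $(x,y,K)$ with $x,y\in F\cap K$.
By symmetry, we may assume that $(y,K)$ has level $j$, and $(x,K)$ has level at most $j$.
Given $x$, the elements $\gamma\in\bG$ for which $\omega_0\gamma$ is a point of $X^x$ of local dimension at most $j$ form a set of dimension at most $j+\dim\bH$.
By Result~\ref{Res:LP}, there are thus $O(q^j)$ choices for $K$, and then $O(q^{\dim\bH_j})$ choices for $y$.
Summing over the good $j$ gives $o(b|F|)$ triples.
\end{proof}

Our treatment of spherical subgroups uses a count of pairs $(y,\bar B)$ with $y\in\bar B$; a related count appears in \cite{AA}.

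\begin{lm}\label{Lm:Spherical}
The classes in Column S are negligible.
\end{lm}

\begin{proof}
Let $\beta(y)$ be the dimension of the variety of Borel subgroups containing $y$.
Then $\dim C_{\bG}(y)=r+2\beta(y)$, see \cite[Chapter 6]{Humphreys}.
Consider the pairs $(y,\bar B)$, where $\bar B$ is a Borel subgroup and $y\in\bH\cap\bar B$.
Each $\bH$-orbit of Borel subgroups contributes a set of dimension $\dim\bH$, and there are finitely many orbits by Result~\ref{Res:Spherical}.
Hence
\[
\dim\{y\in\bH:\beta(y)\geq i\}\leq\dim\bH-i\qquad\text{for every integer }i.
\]
In particular, $\dim(y^{\bG}\cap\bH)\leq\dim\bH-\beta(y)$.
So for $y\in\bH$,
\[
\dim X^y=\dim C_{\bG}(y)+\dim(y^{\bG}\cap\bH)-\dim\bH\leq r+\beta(y).
\]
Thus $\beta\geq j-r$ on $\bH_j$, which gives $\dim\bH_j+j\leq\dim\bH+r$.
Every entry of Column S has $a>c+r$, so Lemma~\ref{Lm:Level} applies.
\end{proof}

\begin{lm}\label{Lm:Four}
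The classes of $A_2T_2$ in ${}^3D_4$, of $A_2\tilde A_2$ and $B_2B_2$ in ${}^2F_4$, and of $D_4$ in $F_4$ are negligible.
\end{lm}

\begin{proof}
By Lemma~\ref{Lm:Level}, it suffices to cover $\bH$ by finitely many constructible sets $Z$ such that
\[
\dim Z+\min\{\dim C_W(y),\,a/2\}<D-c\qquad\text{for all }y\in Z.
\]
In each case, the composition factors of $W$ can be read off from the roots.
In the first three cases, $\bH$ has two components, whose elements we call inner and outer.
We use that the fixed space of $y_1\otimes y_2$ on $U_1\otimes U_2$ has dimension at most $\dim U_2$ if $y_1$ is a cyclic matrix.

\medskip\noindent\emph{Type $A_2T_2$.}
Here $\dim\bH=10$, $a/2=9$ and $D-c=19$.
So we only need $\dim C_W(y)<9$ for $y$ in a dense open subset of $\bH$.
A generic inner element has $C_W(y)=0$.
An outer element inverts $T_2$, which has no zero weight on $W$.
It therefore swaps two complementary $\bH^\circ$-submodules $W_\pm$ of dimension $9$.
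So $\dim C_W(y)=\dim C_{W_+}(y^2)$, which is generically less than $9$.

\medskip\noindent\emph{Type $A_2\tilde A_2$.}
Here the characteristic is $2$, $\dim\bH=16$, $a/2=18$ and $D-c=32$.
The $\bH^\circ$-module $W$ has four composition factors.
Each is a tensor product of $3$-dimensional modules for the two factors $A_2$.
If an inner element has a regular component, then $\dim C_W(y)\leq4\cdot3=12$.
The other inner elements form a set of dimension $10$.
An outer element swaps two complementary $18$-dimensional submodules.
If $y^2$ is not central in $\bH^\circ$, then its fixed space on each composition factor has dimension at most $6$, so again $\dim C_W(y)\leq12$.
The other outer elements form a set of dimension $10$.
Both $16+12$ and $10+18$ are less than $32$.

\medskip\noindent\emph{Type $B_2B_2$.}
Here the characteristic is $2$, $\bH=\Sp_4\wr2$, $\dim\bH=20$, $a/2=16$ and $D-c=32$.
The composition factors of $W$ are $U\otimes U$ and $U'\otimes U'$, where $U$ and $U'$ are the natural and spin modules of $\Sp_4$.
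Regular elements of $\Sp_4$ are cyclic on both modules.
So an inner element with a regular component has $\dim C_W(y)\leq8$.
The other inner elements form a set of dimension $14$.

The square of an outer element $y$ is conjugate to $(z,z)$, where $z$ is the product of the two components of $y$.
The map $y\mapsto z$ has fibres of dimension $10$.
There are four possibilities for $z$.
\begin{itemize}
\item If $z$ is regular, then $\dim C_W(y)\leq\dim C_W(y^2)\leq8$.
\item Suppose that $z\neq1$ is semisimple and not regular.
Its eigenvalues are $\lambda,\lambda^{-1},1,1$ on one module and $\mu,\mu,\mu^{-1},\mu^{-1}$ on the other, with $\lambda,\mu\neq1$.
So $\dim C_W(y)\leq6+8=14$.
These $y$ form a set of dimension $17$.
\item Suppose that $z$ lies in the $6$-dimensional class of involutions.
It has two Jordan blocks of size $2$ on both modules.
So $W$ is free over $\gen{y^2}$, hence over $\gen y$, and $\dim C_W(y)=8$.
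\item Otherwise $z$ is trivial or a root element.
These $y$ form a set of dimension $14$.
\end{itemize}
Each of $20+8$, $17+14$ and $14+16$ is less than $32$.

\medskip\noindent\emph{Type $D_4$.}
Here $\dim\bH=28$, $D-c=37$, and $W=W_1\oplus W_2\oplus W_3$ is the sum of the three $8$-dimensional modules.
The \emph{modality} of an action is the maximum over $i$ of $\dim\{\text{points with $i$-dimensional orbit}\}-i$.
The variety $\{(y,v)\in\bH\times W:vy=v\}$ has dimension $\dim\bH$ plus the modality of $W$.
So it suffices to show that this modality is at most $8$.

The group $D_4$ has finitely many orbits on the pairs $(v_1,v_2)\in W_1\oplus W_2$ with given norms.
Indeed, the stabiliser of $v_1$ is $D_4$, $B_3$ or the derived group of an $A_3$-parabolic, and each has finitely many orbits on the vectors of a given norm in $W_2$.
So $W_1\oplus W_2$ has modality at most $2$.

Let $S$ be the connected stabiliser of any pair $(v_1,v_2)$, so that $\dim S\geq12$.
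The vectors of $W_3$ with $S$-orbit of dimension at most $1$ form a proper closed subset, since otherwise fixing a basis would give $\dim S\leq8$.
The fixed space of $S$ in $W_3$ has dimension at most $6$, since $D_4$ contains no reflections.
So $S$ has modality at most $6$ on $W_3$, and $W$ has modality at most $2+6$.
\end{proof}

\subsection{Tame classes}

\begin{lm}\label{Lm:Parabolic}
Every class of maximal parabolic subgroups is tame.
\end{lm}

\begin{proof}
Let $Y$ be the set of elements that are not regular semisimple.
The Bruhat decomposition shows that $\rho_2=O(1)$, and that any two distinct maximal parabolic subgroups meet in $O(b/q)$ elements.
Two parabolic subgroups of $\bG$ meet in a connected group containing a maximal torus.
By Result~\ref{Res:LP}, the set $Y$ therefore has density $O(1/q)$ in every $H\cap K$.
So $w(G)=O(b)$ and $w(Y)=O(b/q)$ by \eqref{Eq:Weight}.
A parabolic subgroup containing $x\notin Y$ contains the maximal torus $C_{\bG}(x)^\circ$.
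Hence $\fix(x)=O(1)$, and $t=O(b/q)$.
\end{proof}

\begin{lm}\label{Lm:Points}
The classes of $\mathrm{SO}_{n-1}$ in $\mathrm P\Omega_n$, of $D_{n/2}$ in $\PSp_n$, of $A_{n-2}T_1$ in $\PSU_n$, and of $B_4$ in $F_4$ are tame.
\end{lm}

\begin{proof}
In each case $|H|=O(b/q)$ and $\rho_2=O(q)$, so $w(G)=O(b)$.
We take $Y=\{y:\fix(y)>\nu\}$ for a suitable $\nu$, and show that $w(Y)$ and $t$ are $o(b)$.

The first two actions are on non-singular points and on quadratic forms, with $n\geq6$.
By Witt's lemma, the orbit of a triple is determined by three scalars, up to boundedly many possibilities.
So $\rho_3=O(q^3)$.
Every non-trivial suborbit has length at least a constant times $q^{n-2}\geq q^4$.
Take $\nu=q^{9/4}$.
Then $w(Y)=O(bq^{-1/4})$ by \eqref{Eq:Tail}, and $t=O(\nu^2bq^{-5})=o(b)$.

The unitary action is on non-singular points, with $n\geq5$.
Three unit vectors have three inner products in $\FF_{q^2}$, and each vector can be rescaled by the $q+1$ scalars of norm $1$.
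This gives $\rho_3=O(q^4)$.
Every non-trivial suborbit has length at least a constant times $q^{2n-4}\geq q^6$.
Take $\nu=q^{13/4}$.
Then $w(Y)=O(bq^{-1/4})$ and $t=O(\nu^2bq^{-7})=o(b)$.

For $F_4$, we use Result~\ref{Res:Ranks} (3).
Exactly one pair of roots of $F_4$ is orthogonal to $B_3$.
So all but a proportion $O(1/q)$ of the elements $y\in B_3(q)$ are semisimple with $|C_G(y)|=O(q^6)$.
For such $y$, the set $y^G\cap H$ consists of $O(1)$ classes of $H$, each with centraliser order at least a constant times $q^4$.
Hence $\fix(y)=O(q^2)$.
Take $\nu$ to be a sufficiently large constant times $q^2$.
Then \eqref{Eq:Weight} gives $w(Y)=O(|H|)=o(b)$.
Proper subgroups of $B_4(q)$ have index at least $q^7$, so $t=O(\nu^2bq^{-8})=o(b)$.
\end{proof}

\begin{lm}\label{Lm:G2}
The classes of $A_2$ in $G_2$ are tame.
\end{lm}

\begin{proof}
Here $|H|\asymp q^8$ and $b\asymp q^9$.
View $G$ as the automorphism group of the octonion algebra over $\FF_q$, with trace $\mathrm T$ and norm $\mathrm N$; see \cite[Chapter 4]{Wilson}.
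For a suitable $\alpha$ with $4\alpha\neq1$, put $\Lambda=\{e:\mathrm T(e)=1,\ \mathrm N(e)=\alpha\}$.
The conjugates of $H$ are the stabilisers $H_e$ of the pairs $\{e,1-e\}$, for $e\in\Lambda$.

The stabiliser of $e$ itself is $\SL_3(q)$ or $\SU_3(q)$.
It acts on $\gen{1,e}^\perp$ as on the sum of the natural module and its dual, or as on the natural unitary module.
For $e'\in\Lambda$, the value $\mathrm T(ee')$ determines the component of $e'$ in $\gen{1,e}$, and hence the norm of the other component.
So there are $O(1)$ orbits of elements $e'$ for each value, and $w(G)=O(b)$.
If $H_e\neq H_{e'}$, then the other component is non-zero, which gives $|H_e\cap H_{e'}|=O(q^5)$.

Call $(e,e')$ \emph{generic} if $\mathrm T(ee')\notin\{2\alpha,1-2\alpha\}$.
Then $e$ and $e'$ generate a quaternion subalgebra $\mathcal D\cong\mathrm M_2(\FF_q)$.
The pointwise stabiliser $\SL_2(q)$ of $\mathcal D$ has index at most $4$ in $H_e\cap H_{e'}$, so this intersection has order $O(q^3)$.
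Each coset of $\SL_2(q)$ in it acts on $\mathcal D^\perp\cong\mathrm M_2(\FF_q)$ by maps $x\mapsto\gamma x\gamma'$, where $\gamma'$ is fixed and $\gamma$ runs over the matrices of a fixed determinant.
Hence, for all but a proportion $O(1/q)$ of the elements $y\in H_e\cap H_{e'}$, the fixed space of $y^2$ is exactly $\mathcal D$.

Let $Y$ be the set of $y\in G$ for which no quaternion subalgebra contains all fixed points of $y^2$ in $\Lambda$.
Only $O(1)$ suborbits are not generic, so \eqref{Eq:Weight} gives $w(Y)=O(|H|)=o(b)$.

Take $x,x'\notin Y$, with corresponding quaternion subalgebras $\mathcal D,\mathcal D'$.
If $x\in H_e$ and $x'\in H_{e'}$, then $e\in\Lambda\cap\mathcal D$ and $e'\in\Lambda\cap\mathcal D'$.
These two sets are smooth affine quadric surfaces, with $O(q^2)$ points each.
Fix $e$, and let $e_0$ be its orthogonal projection onto $\mathcal D'$.
Then $\mathrm T(e_0)=1$ and $\mathrm T(ee')=\mathrm T(e_0e')$.
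If $e_0$ is a scalar, then $q$ is odd and $\mathrm T(ee')=1/2$, so every pair $(e,e')$ is generic.
Otherwise the non-generic $e'$ lie on two plane sections of the quadric, and there are $O(q)$ of them.
Therefore $t=O(q^4\cdot q^3+q^3\cdot q^5)=o(b)$.
\end{proof}

\begin{prop}\label{Prop:Stab II}
Theorem~\ref{Thm:Stability} holds in case (II).
\end{prop}

\begin{proof}
Lemma~\ref{Lm:Easy} and Lemmas~\ref{Lm:Spherical}--\ref{Lm:G2} cover all classes in Result~\ref{Res:List}.
The remaining maximal subgroups have index greater than $m^{2+\delta}$, and so are negligible.
Non-parabolic maximal subgroups have order $o(b)$, and so do intersections of distinct maximal parabolic subgroups.
Thus Proposition~\ref{Prop:Criterion} applies.
\end{proof}

\subsection{The exact bound}

In case (II), we obtain more than Theorem~\ref{Thm:Main} requires.

\begin{prop}\label{Prop:Exact II}
Every large coclique $F$ is contained in a maximal parabolic subgroup.
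\end{prop}

\begin{proof}
By Proposition~\ref{Prop:Stab II}, some maximal subgroup $M$ contains all but $o(|F|)$ elements of $F$.
Since $|M|\asymp b$, we have $M=G\cap\bar M$, where $\bar M$ is maximal among the proper $\sigma$-stable parabolic subgroups.
The set $F\cap M$ has density bounded away from $0$ in $M$.
By \eqref{Eq:Deg}, it is enough to show that $\deg_M(g)=(1-o(1))|M|$, uniformly in $g\notin M$.

Call an element \emph{typical} if it is as in Result~\ref{Res:Generic}.
By the proof of Lemma~\ref{Lm:Parabolic}, all but $o(|M|)$ elements of $M$ are regular semisimple, and a regular semisimple element lies in $O(1)$ conjugates of $M$.
Let $Z$ be the set of regular semisimple elements that are not typical.
Double counting gives $|Z\cap M|/|M|=O(|Z|/|G|)=o(1)$.
So almost all elements of $M$ are typical.

Fix a typical $h\in M$.
There are $O(1)$ proper closed subgroups $\bar K$ containing the maximal torus $C_{\bG}(h)^\circ$.
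We claim that none of them contains $g^{\bar M}$.
Let $\bar N$ be the closed subgroup generated by $g^{\bar M}$.
Its normaliser is $\sigma$-stable and contains $\bar M$ and $g$, so it is $\bG$.
As $\bG$ is simple and $g\neq1$, we get $\bar N=\bG$, which proves the claim.

So $\{u\in\bar M:g\in\bar K^u\}$ is a proper closed subset of the connected group $\bar M$.
By Result~\ref{Res:LP}, it contains $O(|M|/q)$ elements of $M$.
Hence $\gen{g,h^u}=G$ for all but $O(|M|/q)$ elements $u\in M$.
Averaging over the typical $h$ finishes the proof.
\end{proof}

\section{The excluded groups and the main theorems}\label{Sec:Excluded}

In this section, $q$ is the usual field parameter.
The values of $b$ below hold for large $q$, see \cite[Table 4]{GMPS}.

\begin{prop}\label{Prop:Excluded}
Every sufficiently large excluded group has a coclique with more than $b$ elements.
\end{prop}

\begin{proof}
Two involutions generate a dihedral group, so the identity and the involutions form a coclique.
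This settles three of the families:
\[
\begin{array}{lll}
G&\text{number of involutions}&b\\ \hline
\PSL_2(q),\ q\text{ odd}&q(q\pm1)/2&q(q-1)/2\\
\PSL_2(q),\ q\text{ even}&q^2-1&q(q-1)\\
{}^2B_2(q)&(q^2+1)(q-1)&q^2(q-1)\\
{}^2G_2(q)&q^2(q^2-q+1)&q^3(q-1)
\end{array}
\]

Let $G=\PSU_3(q)$ and $d=\gcd(3,q+1)$, so that $b=(q^5-q^3)/d$.
Let $F$ consist of the elements whose lifts have an eigenspace of dimension at least $2$.
Any two of them fix a common point, so $F$ is a coclique.
It contains the identity, $(q^3+1)(q-1)$ elations, and $(q+1)/d-1$ homologies for each of the $q^2(q^2-q+1)$ non-singular points.
Hence
\[
|F|\geq\frac{q^5+q^2}{d}-q^2+q>b.
\]

Let $G=\PSp_4(q)\cong\Omega_5(q)$ and $d=\gcd(2,q-1)$, so that $b=q^4(q^2-1)(q-1)/d$.
Let $V$ be the $5$-dimensional orthogonal module.
It satisfies $[V,G]=V$, also when $q$ is even.
Put $F=\{g:\dim[V,g]\leq2\}$.
For $x,y\in F$, the space $[V,\gen{x,y}]=[V,x]+[V,y]$ has dimension at most $4$.
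So $F$ is a coclique.

There are $q^3(q^4-1)/(2(q\mp1))$ non-degenerate planes of type $\pm$.
Each is $[V,g]$ for $(q\mp1)/d-1$ rotations $g\in G$.
This gives $q^7/d-q^6+O(q^4)$ semisimple elements of $F$.
Next, there are $q^3+q^2+q+1$ singular points $\gen v$, and $q^3-q^2$ non-singular vectors in each $v^\perp/\gen v$.
The associated Eichler transformations give $q^6+O(q^5)$ unipotent elements of $F$.
Thus $|F|\geq q^7/d-O(q^5)$, whereas $b=(q^7-q^6)/d+O(q^5)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Stability}]
An infinite sequence of counterexamples would have a subsequence in case (I) or case (II).
For Theorem~\ref{Thm:Stability}, this is ruled out by Propositions~\ref{Prop:Stab I} and~\ref{Prop:Stab II}.
For Theorem~\ref{Thm:Main} (1), it is ruled out by Propositions~\ref{Prop:Exact I} and~\ref{Prop:Exact II}.
Theorem~\ref{Thm:Main} (2) is Proposition~\ref{Prop:Excluded}.
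\end{proof}

\section{Conclusion}\label{Sec:Conclusion}

We have determined which large finite simple groups have their largest subgroups as their largest cocliques.
For the excluded groups, we only showed that larger cocliques exist.

\begin{prob}
Determine the largest cocliques in the excluded groups.
For $\PSL_2(p)$ with $p$ a large prime, the answer is given by Result~\ref{Res:Known} (1).
\end{prob}

Our argument is asymptotic, and we have not computed a threshold for $|G|$.

\begin{prob}
Find all simple groups, other than the excluded ones, for which the conclusion of Theorem~\ref{Thm:Main} (1) fails.
\end{prob}

For a fixed Lie type that is not excluded, Proposition~\ref{Prop:Exact II} shows that a coclique lying in no proper subgroup has $o(b)$ elements.

\begin{prob}
How large can a coclique be if it is contained in no proper subgroup of $G$?
\end{prob}

\end{document}
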